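\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{definition}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{quest}[theo]{Question}
\newtheorem{ex}[theo]{Example}
\newcommand{\p}{\bar p}

\begin{document}
\title{On the $e$-positivity of trees with a vertex of degree four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dahlberg, She, and van Willigenburg conjectured that a tree with a vertex of degree at least four cannot have an $e$-positive chromatic symmetric function. After work of Zheng and Tom, the conjecture is known for degree at least five, for vertices of degree four with no adjacent leaf, and for spiders. We prove it for all caterpillars. We also show that only finitely many counterexamples can exist once the number of leaves and the orders of the two smallest branches at a vertex of degree four are bounded. Finally, we prove the conjecture whenever a sufficiently long path of vertices of degree two starts next to the vertex of degree four. The proofs evaluate the chromatic symmetric function at nonnegative points close to one at which it counts connected partitions. The full conjecture remains open.
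\end{abstract}

\section{Introduction}
Stanley \cite{S95} attached to every graph $G$ a symmetric function $X_G$ that refines its chromatic polynomial. A central problem is to decide when $G$ is \emph{$e$-positive}, meaning that $X_G$ has nonnegative coefficients in the basis of elementary symmetric functions. Hikita's proof \cite{Hikita} of the Stanley--Stembridge conjecture provides a large supply of such graphs. Trees, in contrast, are seldom $e$-positive, and large degrees are expected to be one obstruction.

\begin{conj}[Dahlberg, She, and van Willigenburg \cite{DSvW}]\label{conj}
Every $e$-positive tree has maximum degree at most three.
\end{conj}

Zheng \cite{Zheng} excluded vertices of degree at least six, and Tom obtained the following improvement.

\begin{theo}[Tom \cite{Tom}]\label{tom}
An $e$-positive tree has maximum degree at most four, and each of its vertices of degree four is adjacent to a leaf. No spider with four legs is $e$-positive.
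\end{theo}

The degree bounds are proved by exhibiting a type of connected partition that the tree lacks. In that form they go back to work of Barth and Fournier \cite{BF} on decomposable trees. This test cannot settle the remaining case, since infinitely many trees with a vertex of degree four pass it \cite{Tom}. Li \cite{Li} therefore developed inequalities for the numbers of connected partitions, used them to exclude several further families, and verified Conjecture~\ref{conj} by computer for trees with at most $21$ vertices. In that range exactly four trees of maximum degree four, other than spiders, pass the test. Three of them are caterpillars.

In this paper we prove three further cases of the conjecture. Rather than compute a single coefficient, we substitute nonnegative numbers for the $e_k$. When $\sum_k e_kz^k=\exp(z^c/c)$, the chromatic symmetric function of a tree counts its connected partitions into blocks of size $c$, and a vertex of degree four forces this count to vanish for a suitable $c$. We then perturb the substitution to obtain a negative value. Section~\ref{sec:bg} contains the background for this method.

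In Section~\ref{sec:cat} we prove our main result, Theorem~\ref{thm:cat}.

\begin{theo*}
No caterpillar with a vertex of degree at least four is $e$-positive.
\end{theo*}

For the other results we need two terms. The \emph{excess} of a vertex $v$ of degree four is the total order of the two smallest components of $T-v$. A \emph{bare path} is a path all of whose vertices have degree two in $T$.

In Section~\ref{sec:few} we treat trees that consist of any number of bounded pieces joined by long bare paths. As a consequence we obtain Corollary~\ref{cor:few}.

\begin{theo*}
For all $L$ and $c$, only finitely many $e$-positive trees have at most $L$ leaves and a vertex of degree four with excess at most $c$.
\end{theo*}

In Section~\ref{sec:bare} we prove Theorem~\ref{thm:bare}, which assumes nothing about the rest of the tree.

\begin{theo*}
Let $v$ be a vertex of degree four and excess $c$ in an $n$-vertex tree $T$. If $v$ is adjacent to an end of a bare path with at least $6c^{3/2}\sqrt n$ vertices, then $T$ is not $e$-positive.
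\end{theo*}

We do not prove Conjecture~\ref{conj} in full. Section~\ref{sec:fin} describes what remains.

\section{Background}\label{sec:bg}
The \emph{chromatic symmetric function} of a graph $G$ is $X_G=\sum_\kappa\prod_{u}x_{\kappa(u)}$, summed over the proper colorings $\kappa$ of its vertices by positive integers. A \emph{connected partition} of $G$ divides the vertices into \emph{blocks} that induce connected subgraphs. Its \emph{type} is the integer partition formed by the block sizes. We write $\p_k=(-1)^{k-1}p_k$, where $p_k$ is the $k$th power sum.

\begin{lemma}[Stanley \cite{S95}]\label{stanley}
If $T$ is a forest, then $X_T=\sum_\pi\prod_{B\in\pi}\p_{|B|}$, where $\pi$ runs over the connected partitions of $T$.
\end{lemma}

\begin{lemma}[Wolfgang \cite{W97}]\label{wolf}
A connected $e$-positive graph with $n$ vertices has a connected partition of type $\lambda$ for every $\lambda\vdash n$.
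\end{lemma}

\begin{definition}
A \emph{nonnegative specialization} is a power series $E(z)=1+\sum_{k\ge1}e_kz^k$ with real coefficients $e_k\ge0$. For a symmetric function $f$, we let $f(E)$ be the result of writing $f$ as a polynomial in the elementary symmetric functions and substituting these numbers.
\end{definition}

If $T$ is $e$-positive, then $X_T$ and its partial derivatives with respect to the $e_k$ are nonnegative at every such $E$. Newton's identities give
\begin{equation}\label{newton}
\sum_{k\ge1}\p_kz^k=\frac{zE'(z)}{E(z)},\qquad
\frac{\partial\p_k}{\partial e_m}=k\,[z^{k-m}]\frac1{E(z)}.
\end{equation}

The \emph{branches} at a vertex $v$ of a tree $T$ are the components of $T-v$. When $v$ has degree four, we call the two smallest ones \emph{small}, breaking ties arbitrarily. Each small branch has fewer vertices than the excess of $v$.

\begin{lemma}\label{base}
Let $T$ be an $e$-positive tree with $n$ vertices, and let $v$ have degree four and excess $c$. Let $r$ be the residue of $n$ modulo $c$. Then $r\ne0$, and $T$ has a connected partition $\pi_0$ in which the block of $v$ has size $c+r$ and contains both small branches, while all other blocks have size $c$.
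\end{lemma}

\begin{proof}
By Lemma~\ref{wolf} there is a connected partition of type $(c+r,c,\dots,c)$. No block fits inside a small branch. Hence the block of $v$ contains both small branches and has more than $c$ vertices.
\end{proof}

\section{$e$-positivity conditions for caterpillars}\label{sec:cat}
A \emph{caterpillar} is a tree whose non-leaf vertices form a path, called the \emph{spine}. Throughout this section, $T$ is an $e$-positive caterpillar with $n$ vertices and a vertex $v$ of degree at least four. We work towards a contradiction.

By Theorem~\ref{tom}, $v$ has degree four. At most two of its neighbors lie on the spine, so its excess is $2$. By Lemma~\ref{base}, the other two branches have even orders $a=2\alpha$ and $b=2\beta$, where $\alpha\ge\beta\ge1$. Put $q=\alpha+\beta$, so that $n=2q+3$.

Order the spine so that the branch of order $b$ comes before $v$. Give each spine vertex weight one more than its number of adjacent leaves. Call an integer in $[0,n]$ \emph{open} if it is the total weight of an initial segment of the spine, and \emph{closed} otherwise. Connected partitions without singleton blocks correspond bijectively to compositions of $n$ whose parts are at least two and whose partial sums are all open. Partial sums and the Frobenius bound are used in a similar way in \cite{Tom}.

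\begin{lemma}\label{positions}
The integers $0,2,\dots,b$ and $b+3,b+5,\dots,n$ are open, while $b+1$ and $b+2$ are closed. Moreover, $n$ is not a sum of closed integers greater than one. In particular, $\beta\ge2$ and $q\le2\beta^2+\beta-2$.
\end{lemma}

\begin{proof}
The open integers listed are the partial sums belonging to $\pi_0$. The vertex $v$ has weight three and is preceded by total weight $b$. If all parts of some $\lambda\vdash n$ were closed and greater than one, then every ordering of $\lambda$ would have a closed first partial sum, contrary to Lemma~\ref{wolf}. Every integer $n\ge b(b+1)$ is a sum of copies of $b+1$ and $b+2$, so $2b+3\le n\le b^2+b-1$. This gives the last assertion.
\end{proof}

We now evaluate $\partial X_T/\partial e_3$ on a family of specializations. For a nonzero integer $N$, set
\[
\sigma=\frac1{2N},\qquad \theta=\frac{\sigma}{1-\sigma}=\frac1{2N-1},\qquad E_N(z)=(1+\sigma z^2)^N.
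\]
The series $E_N$ has nonnegative coefficients for both signs of $N$, and we will need both. Define
\[
\Psi(y)=(1+\theta y)^{1-N}\bigl(3-(1-2\theta)y\bigr)=\sum_{j\ge0}k_jy^j,
\]
and put $A_m=k_0+\dots+k_m$ and $\gamma=(1+\theta)^{1-N}$. Let $n_j$ be the number of integer pairs $(s,t)$ with $0\le s\le\alpha$, $0\le t\le\beta$, and $s+t=j$, and set
\[
w_j=j+1-n_j,\qquad R=\sum_{j>\beta}w_jk_j.
\]
Finally, let $M_i$ be $-\theta$ raised to the number of closed integers among $b+4,b+6,\dots,b+2+2i$. Let $M_i'$ be $-\theta$ raised to the number of closed integers among $b-1,b-3,\dots,b+1-2i$. Thus $M_0=M_0'=1$.

\begin{prop}\label{formula}
We have $\dfrac{\partial X_T}{\partial e_3}(E_N)=(1-\sigma)^q\,g(\theta)$, where
\begin{equation}\label{g}
g(\theta)=5\theta\gamma-R-\theta\sum_{i=0}^{\alpha-1}M_iA_{\alpha-1-i}-\theta\sum_{i=0}^{\beta-1}M_i'A_{\beta-1-i}.
\end{equation}
Consequently $g(\theta)\ge0$.
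\end{prop}

\begin{proof}
By \eqref{newton}, at $E_N$ we have $\p_{2j}=(-\sigma)^{j-1}$, and $\p_k=0$ for odd $k$. The only nonzero derivatives are
\[
\frac{\partial\p_{3+2j}}{\partial e_3}=(3+2j)\binom{-N}{j}\sigma^j\qquad(j\ge0).
\]
So in Lemma~\ref{stanley} only compositions with exactly one odd part contribute. That part has some size $3+2j$ and runs from $2i$ to $n-2i'$, where $i+i'+j=q$.

Let $\Lambda_i$ be $-\theta$ raised to the number of closed integers among $2,4,\dots,2i$, with $\Lambda_0=1$ and $\Lambda_{-1}=0$. Consider the even parts that precede the odd part. Each of $2,4,\dots,2i-2$ contributes a factor $1$ if it is a partial sum and a factor $-\sigma$ if it is not. After summing over the choices, an open integer contributes $1-\sigma$ and a closed one contributes $-\sigma$. The integer $2i$ itself must be open. Since $1+\theta=(1-\sigma)^{-1}$, the total weight is
\[
(1-\sigma)^i(\Lambda_i+\theta\Lambda_{i-1}),
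\]
which correctly vanishes when $2i$ is closed. The same holds for the parts after the odd part, with $\Lambda_i'$ defined from $n-2,\dots,n-2i$. Write $\Lambda(y)$ and $\Lambda'(y)$ for the generating polynomials of these two sequences over $0\le i\le q$.

We have $\sigma=(1-\sigma)\theta$ and $2N\theta=1+\theta$. The latter gives
\[
\sum_{j\ge0}(3+2j)\binom{-N}{j}\theta^jy^j=(1+\theta y)^{-N-1}\bigl(3-(1-2\theta)y\bigr).
\]
Multiplying the three contributions, we find that the derivative equals
\[
(1-\sigma)^q\,[y^q]\,\Psi(y)\Lambda(y)\Lambda'(y).
\]

Put $S_m=1+y+\dots+y^m$. By Lemma~\ref{positions},
\[
\Lambda=S_\beta-\theta y^{\beta+1}\sum_{i<\alpha}M_iy^i,\qquad
\Lambda'=S_\alpha-\theta y^{\alpha+1}\sum_{i<\beta}M_i'y^i.
\]
The product of the two subtracted terms is divisible by $y^{q+2}$ and can be ignored. The two cross terms give the two sums in \eqref{g}. Since $n_j=j+1$ for $j\le\beta$, the remaining term is
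\[
[y^q]\Psi S_\alpha S_\beta=\sum_jn_jk_j=\sum_j(j+1)k_j-R=\Psi(1)+\Psi'(1)-R.
\]
Finally, $\Psi(1)=(2+2\theta)\gamma$ and $\Psi'(1)=(3\theta-2)\gamma$, whose sum is $5\theta\gamma$.
\end{proof}

\begin{ex}
The identity in Proposition~\ref{formula} uses only the pattern of open and closed integers in Lemma~\ref{positions}. For $N=1$ we have $\Psi=3+y$, and $g(1)$ is the coefficient of $e_3e_2^q$, which was studied in \cite{Zheng,Li}. For the spider with legs $6,4,1,1$ it equals $5-11-7=-13$. However, if $b-1,b+1,b+2,b+4$ are the only closed integers in $[2,n-2]$, then it equals $4q-13>0$. So this coefficient need not be negative.
\end{ex}

We will use \eqref{g} mainly for small $\theta$. We allow $\theta=0$ as the limit $N\to\infty$. There $\Psi=e^{-y/2}(3-y)$, and $g(0)\ge0$ by continuity.

\begin{lemma}\label{estimates}
Suppose that $|N|\ge5$ or $\theta=0$.
\begin{enumerate}
\item We have $0<A_m\le3$ for all $m$, and $A_3\le A_m\le A_4$ for $m\ge3$.
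\item The sum $R$ has the sign of $k_{\beta+1}$, and $|R|\le2|k_{\beta+1}|$. If $\alpha>\beta$, then $|R|\le|k_{\beta+1}|$.
\item If $|\theta|\le1/100$, then $0.59<\gamma<0.62$ and $1.16<A_m<1.24$ for $m\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $(1+\theta y)^{1-N}=\sum_j\kappa_jy^j$. Then
\begin{equation}\label{kappa}
\kappa_j=\frac{(-1)^j}{j!}\prod_{i=0}^{j-1}\Bigl(\frac12+\Bigl(i-\frac12\Bigr)\theta\Bigr),
\qquad k_j=3\kappa_j-(1-2\theta)\kappa_{j-1}.
\end{equation}
The $\kappa_j$ alternate in sign, and for $N<0$ they are eventually zero. Since $-1/11\le\theta\le1/9$, we have $|\kappa_{j+1}|\le\frac29|\kappa_j|$ for $j\ge2$. Hence the $k_j$ also alternate, and $|k_{j+1}|\le\frac29|k_j|$ for $j\ge3$. Direct calculation gives
\begin{gather*}
A_0=3,\qquad A_1=\frac{1+7\theta}2,\qquad A_2=\frac{(1+\theta)(11+5\theta)}8,\\
A_3=\frac{19+33\theta+13\theta^2-\theta^3}{16},\qquad
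k_4=\frac{(1-\theta^2)(1+3\theta)(11-\theta)}{384}.
\end{gather*}
This proves (1) and the bounds on $A_m$ in (3). The bounds on $\gamma$ follow because $\gamma$ lies between $\kappa_0+\dots+\kappa_3$ and $\kappa_0+\dots+\kappa_4$.

For $j>\beta$ we have $w_j\ge1$ and $w_{j+1}\le w_j+2\le3w_j$. So the terms of $R$ alternate, and each has at most $2/3$ of the magnitude of the preceding one. Also $w_{\beta+1}$ is $1$ if $\alpha>\beta$ and $2$ if $\alpha=\beta$. This proves (2).
\end{proof}

\begin{theo}\label{thm:cat}
No caterpillar with a vertex of degree at least four is $e$-positive.
\end{theo}

\begin{proof}
In each case we find a permitted $\theta$ with $g(\theta)<0$, contradicting Proposition~\ref{formula}. Call the $q$ terms $-\theta M_iA_{\alpha-1-i}$ and $-\theta M'_iA_{\beta-1-i}$ of \eqref{g} the \emph{summands}. Each summand either equals $-\theta A_m$ or has absolute value at most $\theta^2A_m$, where $A_m$ is the factor it contains.

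\emph{Case 1: $\beta$ is odd.} At $\theta=0$ we have $k_{\beta+1}>0$, so $g(0)=-R<0$ by Lemma~\ref{estimates}.

\emph{Case 2: $\beta\ge6$.} We take $N=\pm10q$, so that
\[
\frac1{21q}<|\theta|<\frac1{19q}<\frac1{100}.
\]
If $b-1$ and $b+4$ are both closed, choose $\theta<0$. Then $5\theta\gamma<-2.95|\theta|$. The two summands with $i=0$ total less than $2.48|\theta|$, and each of the others is at most $3\theta^2$.

If $b-1$ or $b+4$ is open, choose $\theta>0$. Then $5\theta\gamma<3.1\theta$. The two summands with $i=0$, together with one summand with $i=1$, total less than $-3.48\theta$. Again each of the others is at most $3\theta^2$.

In both situations,
\[
g(\theta)<-0.38|\theta|+3q\theta^2+|R|<-0.22|\theta|+|R|<-\frac{0.01}{q}+|R|.
\]
Since $\beta|\theta|<1/38$, equation \eqref{kappa} gives $|\kappa_j|\le0.53^j/j!$ for $j\le\beta+1$. Therefore $|k_{\beta+1}|\le1.25\cdot0.53^\beta/\beta!$. By Lemmas~\ref{positions} and~\ref{estimates},
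\[
q|R|\le2.5\,(2\beta^2+\beta)\,\frac{0.53^\beta}{\beta!}.
\]
The right side is less than $0.007$ at $\beta=6$ and decreases with $\beta$. Hence $g(\theta)<0$.

In the two remaining cases we take $N=5$. Then $\theta=1/9$, $\gamma=0.6561$, $|k_3|<0.179$, $|k_5|<0.007$, and
\begin{gather*}
A_0=3,\qquad A_1=0.8888\ldots,\qquad A_2=1.6049\ldots,\\
A_3=1.4266\ldots,\qquad A_4=1.4639\ldots.
\end{gather*}

\emph{Case 3: $\beta=4$.} Here $n$ is odd, $19\le n\le71$, and $9$ and $10$ are closed. Every odd integer that is at least $19$ is a sum of elements of $\{3,10\}$, and also a sum of elements of $\{7,9,10\}$. So $3$ and $7$ are open by Lemma~\ref{positions}.

If $5$ were closed, then $n$ would not be a sum of elements of $\{5,9,10\}$, which forces $n\in\{21,31\}$. But every ordering of $(3^7)$ or of $(4,3^9)$ has $9$ or $10$ as a partial sum, contrary to Lemma~\ref{wolf}. So $5$ is open as well, and $M_i'=1$ for $0\le i\le3$. Since $4\le\alpha\le30$,
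\begin{align*}
9g(\theta)&\le5\gamma+18|k_5|-\sum_{m=0}^3A_m-A_{\alpha-1}+\frac19\sum_{m=0}^{28}A_m\\
&<3.281+0.126-6.920-1.426+4.840<0.
\end{align*}

\emph{Case 4: $\beta=2$.} Here $n$ is odd, at least $11$, and not a sum of fives and sixes. So $n\in\{13,19\}$ and $\alpha\in\{3,6\}$. Since $13=3+5+5=5+8$ and $19=13+6$, both $3$ and $8$ are open. Thus $M_1=M_1'=1$, and
\begin{align*}
9g(\theta)&\le5\gamma+9|k_3|-(A_0+A_1)-(A_{\alpha-1}+A_{\alpha-2})+\frac19\sum_{m=0}^3A_m\\
&<3.281+1.611-3.888-2.493+0.769<0.\qedhere
\end{align*}
\end{proof}

\section{Trees with few leaves}\label{sec:few}
We now turn to trees of general shape. The idea is that a long bare path decouples the two sides of a tree, so that $X_T(E)$ behaves like a product of local factors. We choose $E$ so that exactly one factor is negative.

\begin{definition}
The \emph{$W$-clusters} of a tree are the components that remain after deleting every maximal bare path with at least $W$ vertices.
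\end{definition}

\begin{theo}\label{thm:sparse}
For every $K\ge2$ there is an integer $W=W(K)\ge2K$ with the following property. Suppose that a tree $T$ has more than $K$ vertices, that it has a vertex of degree four with excess at most $K$, and that each of its $W$-clusters has at most $K$ vertices. Then $T$ is not $e$-positive.
\end{theo}

The proof uses a recursion for rooted trees. More general formalisms for gluing graphs at a vertex appear in \cite{AWW,TV}. Fix a specialization, and let $\phi$ be the linear functional with $\phi(1)=0$ and $\phi(x^k)=\p_k$ for $k\ge1$. Root $T$ at $v$, and define polynomials recursively by
\begin{equation}\label{rec}
F_u=x\prod_{w\text{ a child of }u}G_w,\qquad G_u=F_u+\phi(F_u).
\end{equation}
Thus $F_u$ enumerates the connected partitions of the subtree rooted at $u$. The block $B$ containing $u$ has weight $x^{|B|}$, and every other block $B$ has weight $\p_{|B|}$. By Lemma~\ref{stanley}, $X_T(E)=\phi(F_v)$. Passing through a vertex of degree two applies the operator
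\[
S(G)=xG+\phi(xG).
\]

Let $\mathcal A$ be the Banach algebra of real power series $\sum_ig_ix^i$ for which the norm $\sum_i|g_i|(2/3)^i$ is finite. Let $\omega=1/(1-x)\in\mathcal A$.

\begin{lemma}\label{path}
Suppose that $E$ is an entire function with positive coefficients, that $\p_k=O(2^{-k})$, and that $\sum_k\p_k=1$. Then there is $\rho>0$ such that, for $F\in\mathcal A$,
\[
S^m\bigl(F+\phi(F)\bigr)\longrightarrow\rho\,\phi(\omega F)\,\omega\qquad(m\to\infty),
\]
uniformly on bounded subsets of $\mathcal A$.
\end{lemma}

\begin{proof}
Let $u_m$ be the value at $E$ of the chromatic symmetric function of the $m$-vertex path, with $u_0=1$. As in \cite{S95}, Lemma~\ref{stanley} and \eqref{newton} give
\[
\sum_{m\ge0}u_mz^m=\frac1{1-\sum_k\p_kz^k}=\frac{E(z)}{1-\sum_{k\ge2}(k-1)e_kz^k}.
\]
The condition $\sum_k\p_k=1$ says that the numbers $(k-1)e_k$, for $k\ge2$, form a probability distribution. This distribution is aperiodic and has finite mean. By the renewal theorem \cite[Chapter XIII]{Feller}, $u_m$ converges to $\rho=E(1)/\sum_kk(k-1)e_k>0$.

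For $G\in\mathcal A$, induction on $m$ shows that
\[
S^mG=x^mG+\sum_{i=0}^{m-1}x^i\sum_{j=1}^{m-i}\phi(x^jG)\,u_{m-i-j}.
\]
We have $|\phi(x^jG)|=O\bigl((2/3)^j\|G\|\bigr)$. Dominated convergence therefore gives $S^mG\to\rho\,\phi(x\omega G)\,\omega$, uniformly on bounded sets. For $G=F+\phi(F)$, the identities $\phi(x\omega)=1$ and $\omega=1+x\omega$ give $\phi(x\omega G)=\phi(\omega F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
It suffices to find $W$ for each value $c\in\{2,\dots,K\}$ of the excess. Suppose that $T$ is $e$-positive and satisfies the hypotheses for some $W\ge2K$. Root it at a vertex $v$ of degree four and excess $c$. The small branches at $v$ contain no deleted path, so they lie in the cluster of $v$, which we call the \emph{root cluster}. By Theorem~\ref{tom} all degrees are at most four. So a rooted cluster, together with the edges leaving it, has one of finitely many shapes, independently of $W$.

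\emph{Step 1: the specialization.} Let $P(u)=\sum_{i<K}u^i/i!$. For small $s>0$, put $\eta=s^Kc^{1-K}/(K-1)!$ and
\[
E_s(z)=\exp\Bigl(\eta^2z+\frac{(1-s)z^c}{c}\Bigr)\,P\Bigl(\frac{sz^c}c\Bigr).
\]
This function is entire and has positive coefficients. Since $P'(u)=P(u)-u^{K-1}/(K-1)!$, we have
\[
\frac{zE_s'(z)}{E_s(z)}=\eta^2z+z^c-\frac{\eta z^{Kc}}{P(sz^c/c)}=z^c-\eta z^{Kc}+O(s\eta)
\]
uniformly on $|z|\le3$ as $s\to0$. This expression equals $1$ at some real point $z_0=1+O(\eta)$. We use the specialization $E(z)=E_s(z_0z)$. It satisfies the hypotheses of Lemma~\ref{path}, and Cauchy's estimates give
\begin{equation}\label{pvalues}
\begin{gathered}
\p_c=1+O(\eta),\qquad\p_{Kc}=-\eta+O(s\eta),\\
\p_k=O(s\eta\,2^{-k})\quad\text{for }k\notin\{c,Kc\}.
\end{gathered}
\end{equation}

\emph{Step 2: the local factors.} Let $H$ be a cluster and let $h$ be its vertex nearest to $v$. By \eqref{rec}, $F_h$ is a bounded multilinear function of the polynomials $G_w$, where $w$ runs over the top vertices of the deleted paths hanging from $H$. Let $F_H$ be its value when all these inputs are replaced by $\omega$. Set $\Phi_H=\phi(F_H)$ for the root cluster, and $\Phi_H=\phi(\omega F_H)$ for every other cluster.

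A \emph{padded partition} of $H$ is a connected partition of $H$ together with a nonnegative integer on each edge leaving $H$. The \emph{padded size} of a block is its size plus the integers on the leaving edges that meet it. Expanding each $\omega$, we see that $\Phi_H$ is the sum, over all padded partitions, of the product of $\p_k$ over the padded sizes $k$. There are at most $K$ blocks, and the number of padded partitions with given padded sizes grows at most polynomially in those sizes. So we may substitute \eqref{pvalues} term by term.

Suppose first that $H$ is not the root cluster. Since $W\ge2c$, a block of $\pi_0$ that meets $H$ does not contain $v$ and does not reach another cluster. Thus $\pi_0$ induces a padded partition of $H$ in which all padded sizes equal $c$. It follows that $\Phi_H\ge1-O(\eta)$.

Now let $H$ be the root cluster. No padded partition has all padded sizes equal to $c$. Indeed, a block inside a small branch has padded size less than $c$, and if there is no such block then the block of $v$ has more than $c$ vertices. Hence
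\[
\Phi_H=-\nu\eta+O(s\eta),
\]
where $\nu$ counts the padded partitions in which one padded size is $Kc$ and all others are $c$. Some edge leaves $H$, because $T$ has more than $K$ vertices. Taking $H$ as a single block and placing $Kc-|H|$ on that edge shows that $\nu\ge1$.

There are only finitely many shapes. So we can fix $s$, depending only on $K$ and $c$, such that $\Phi_H<0$ for the root cluster and $\Phi_H>0$ for all other clusters.

\emph{Step 3: assembling the tree.} Choose $\delta>0$ such that moving each input within distance $\delta$ of $\omega$ changes every $\Phi_H$ by at most $|\Phi_H|/2$. Call a series \emph{good} if it is a positive multiple of a series within distance $\delta$ of $\omega$. The inputs within distance $\delta$ of $\omega$ produce a bounded set of outputs $F_h$, and for a non-root cluster these satisfy $\phi(\omega F_h)\ge\Phi_H/2$. By Lemma~\ref{path} and multilinearity, we can therefore choose $W$, depending only on $K$ and $c$, with the following property. If all inputs of a non-root cluster are good, then $S^mG_h$ is good for every $m\ge W$.

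Working upwards from the clusters with no inputs, we conclude that all inputs of the root cluster are good. Hence $X_T(E)=\phi(F_v)<0$, a contradiction.
\end{proof}

\begin{coro}\label{cor:few}
For all $L$ and $c$, only finitely many $e$-positive trees have at most $L$ leaves and a vertex of degree four with excess at most $c$.
\end{coro}

\begin{proof}
Set $W_0=1$, $K_i=2LW_i+c$, and $W_{i+1}=W(K_i)$. Both sequences are increasing. A tree with at most $L$ leaves has at most $2L-2$ vertices whose degree is not two, and at most $2L-3$ maximal bare paths. So for some $i<2L$, no maximal bare path has order in $[W_i,W_{i+1})$. The $W_{i+1}$-clusters then contain at most $2LW_i\le K_i$ vertices altogether. If the tree has more than $K_{2L}$ vertices, Theorem~\ref{thm:sparse} applies with $K=K_i$.
\end{proof}

\section{More on vertices of degree four}\label{sec:bare}
Theorem~\ref{thm:sparse} needs control of the whole tree. In this section we show that a single bare path next to $v$ suffices, provided that it is much longer.

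\begin{theo}\label{thm:bare}
Let $v$ be a vertex of degree four and excess $c$ in an $n$-vertex tree $T$. If $v$ is adjacent to an end of a bare path with $\ell\ge6c^{3/2}\sqrt n$ vertices, then $T$ is not $e$-positive.
\end{theo}

\begin{proof}
Suppose that $T$ is $e$-positive, and take $r$ and $\pi_0$ from Lemma~\ref{base}. For a positive integer $N$, let
\[
\sigma=\frac1{cN},\qquad\theta=\frac\sigma{1-\sigma}=\frac1{cN-1},\qquad E(z)=(1+\sigma z^c)^N.
\]
Then $\p_{jc}=(-\sigma)^{j-1}$, and all other $\p_k$ vanish.

Consider a tree $Y$ with $kc$ vertices, and let $k-1-d(Y)$ be the number of edges that split it into two parts of orders divisible by $c$. Then $d(Y)\ge0$, with equality exactly when $Y$ has a connected partition of type $(c^k)$. Summing over the subsets of these edges in Lemma~\ref{stanley} gives
\[
X_Y(E)=(1-\sigma)^{k-1}(-\theta)^{d(Y)}.
\]

Since $c\nmid n$, we have $X_T(E)=0$. The specialization $(1+\varepsilon z^r)E(z)$ is nonnegative for $\varepsilon\ge0$. To first order in $\varepsilon$, it adds $r\varepsilon$ to $\p_r$ and changes no other $\p_k$. Hence $\sum_UX_{T-U}(E)\ge0$, where $U$ runs over the connected sets of $r$ vertices.

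Call $U$ \emph{admissible} if every component of $T-U$ has order divisible by $c$. Only these sets contribute. For such a set, let $t(U)$ be the number of components of $T-U$, and let $d(U)$ be the sum of $d(Y)$ over these components $Y$. Dividing by $(1-\sigma)^{(n-r)/c}$, we obtain
\begin{equation}\label{ineq}
\sum_{U\text{ admissible}}(1+\theta)^{t(U)}(-\theta)^{d(U)}\ge0.
\end{equation}
We make three observations about this sum.

First, distinct admissible sets are disjoint. If $U$ and $U'$ meet and are distinct, then some edge inside $U'$ joins $U$ to a component $Y$ of $T-U$. The set $Y$ consists of $Y\cap U'$ and some components of $T-U'$. So $c$ divides $|Y\cap U'|$, although $0<|Y\cap U'|<c$. In particular, there are at most $n$ admissible sets.

Second, if $d(U)=0$, then $U$ lies in a small branch at $v$. In this case $T$ has a connected partition consisting of $U$ and blocks of size $c$. The block of $v$ cannot contain both small branches, so some block lies inside one of them, and that block must be $U$. Hence at most $c$ admissible sets have $d(U)=0$.

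Third, at least $\ell/c-2$ admissible sets have $d(U)=1$. The given bare path is too long to lie in a small branch, and it contains at least $\ell/c-2$ whole blocks of $\pi_0$. In any one of these blocks, let $U$ consist of the $r$ vertices farthest from $v$. Keep the blocks beyond $U$, shift the blocks between $v$ and $U$ along the path, and add the $c-r$ vertices left over to the block of $v$. This partitions $T-U$ into one block of size $2c$ and blocks of size $c$. So $d(U)\le1$, and equality holds by the second observation.

Put $\tau=\sqrt{c/n}$. Since $\ell<n$, we have $\tau<1/(6c)$. Take the least $N$ for which $\theta\le\tau$, so that $\theta\ge6\tau/7$. Theorem~\ref{tom} gives $t(U)\le2r+2\le2c$, and hence $(1+\theta)^{t(U)}<2$. The left side of \eqref{ineq} is therefore at most
\[
2c-\theta\Bigl(\frac\ell c-2\Bigr)+2n\theta^2\le4c-\frac{36}7c+2\theta<0,
\]
a contradiction.
\end{proof}

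\section{Further Avenues}\label{sec:fin}
A counterexample to Conjecture~\ref{conj} can be neither a spider nor a caterpillar. If it has $n$ vertices and a vertex $v$ of degree four and excess $c$, then every bare path starting next to $v$ has fewer than $6c^{3/2}\sqrt n$ vertices. Moreover, in any infinite family of counterexamples, either the number of leaves or the excess is unbounded. Our arguments stop short of the conjecture at two points.

First, the specialization used for Theorem~\ref{thm:sparse} depends on the excess, and so does the required length of the bare paths.

\begin{quest}
Does Corollary~\ref{cor:few} hold without the bound on the excess?
\end{quest}

Second, the proof of Theorem~\ref{thm:cat} rests on the fact that $\Psi(1)+\Psi'(1)$ vanishes at $\theta=0$. This quantity arises because the blocks of $\pi_0$ lie along a path, which need not be true outside the class of caterpillars, even when the excess is two.

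\begin{quest}
Can an $e$-positive tree have a vertex of degree four that is adjacent to two leaves?
\end{quest}

\end{document}
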